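# Exceptional points of the highest possible order from a single decay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order of an exceptional point counts the eigenvectors which merge there. An open quantum system with $N$ levels has at most $N^2-1$ decaying modes, so its Liouvillian cannot host an exceptional point of higher order. The driven two-level atom reaches this limit for $N=2$, but the standard construction for larger systems yields an order of at most $2N-1$. Here we prove that the limit $N^2-1$ is reached for every $N$, by a trace-preserving master equation with just one jump operator. The full order is imprinted on the emitted light, whose spectrum has poles of order $N^2-1$. We also show that ordinary spontaneous emission is enough to produce orders which grow quadratically with $N$.

## I. Introduction

A linear system usually relaxes as a sum of exponentials, one for each eigenvector of its dynamical matrix. At an exceptional point some of these eigenvectors merge, and powers of time take their place. Compare the matrices

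$$
M_1=\begin{pmatrix}a&1&0\\0&a&0\\0&0&a\end{pmatrix},\qquad
M_2=\begin{pmatrix}a&1&0\\0&a&1\\0&0&a\end{pmatrix}.\tag{1}
$$

They have the same eigenvalues, but only $M_2$ generates a term $t^2e^{at}$. The *order* of an exceptional point is the size of its largest Jordan block, which is two for $M_1$ and three for $M_2$. We ask how large the order can be for the Liouvillian of an $N$-level system, with the quantum jumps fully retained [1].

Downing and Saroka [2] analyzed a laser-driven two-level atom with one decay channel. They located its exceptional points and traced the second-order point at resonance through the populations, coherences and spectrum. At a critical detuning this atom also has a third-order point [3,4], which has been observed with a trapped ion [5].

For larger systems, the usual strategy is to tune the non-Hermitian Hamiltonian to an exceptional point of order $\ell\le N$. The Liouvillian without jumps then has Jordan blocks of sizes $2\ell-1,2\ell-3,\dots,1$ [6,7]. These blocks survive when the jumps only feed a separate sector [8], and the ways in which small matrix perturbations can merge them have been classified [9]. High orders also occur for bosonic modes [10] and for partially postselected fermions [11]. To our knowledge, the orders obtained in such models grow at most linearly with the Hilbert space dimension.

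If the number of decay channels is unrestricted, the question is easy. Any generator which preserves trace and Hermiticity acquires Lindblad form once enough depolarizing noise is added, and this noise merely shifts the decaying eigenvalues (related inverse problems are treated in Ref. [12]). However, that device uses $N^2-1$ jump operators, whereas the atom of Ref. [2] has one.

Here we establish three results.

1. For every $N\ge2$, there is an $N$-level master equation with **one** jump operator which has an exceptional point of order $N^2-1$. No higher order is possible with any number of jump operators.
2. The model can be chosen so that its steady-state first-order coherence contains the term $\tau^{N^2-2}e^{-\Lambda\tau}$, and its optical spectrum has poles of order exactly $N^2-1$.
3. A decaying two-level atom coupled to a lossless $d$-level system can have an exceptional point of order $d^2-1$. A driven atom with $N\ge4$ levels, damped only by downward transitions $|i\rangle\langle j|$, can have one of order $(N-2)^2$.

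Section II sets up the problem and Sec. III gives a criterion for an exceptional point to survive a change of model. We introduce an auxiliary feedback model in Sec. IV, merge all of its eigenvalues in Sec. V, and convert it into a master equation in Sec. VI. We then treat the degrees of coherence [Sec. VII], the optical spectrum [Sec. VIII] and spontaneous emission [Sec. IX], before concluding in Sec. X.

## II. Open system

We consider the master equation ($\hbar=1$)

$$
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\},\tag{2}
$$

where $H=H^\dagger$ and $J$ are $N\times N$ matrices. We regard such generators as real linear maps on Hermitian matrices, which does not alter their complex Jordan form.

Conservation of the trace gives any Liouvillian a zero eigenvalue. This eigenvalue is not defective, because $e^{\mathcal Lt}$ is bounded for $t\ge0$. Hence

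$$
\det(s-\mathcal L)=sP(s),\qquad \deg P=D\equiv N^2-1,\tag{3}
$$

and no exceptional point has order above $D$.

For the two-level atom, with $H=\Delta\sigma^\dagger\sigma+\Omega(\sigma+\sigma^\dagger)$ and $J=\sqrt\gamma\,\sigma$, one has [2]

$$
P=s^3+2\gamma s^2+\left(\Delta^2+4\Omega^2+\tfrac54\gamma^2\right)s+\gamma\left(\Delta^2+2\Omega^2+\tfrac14\gamma^2\right).\tag{4}
$$

At $\Delta^2=\gamma^2/108$ and $\Omega^2=\gamma^2/54$ this becomes $(s+2\gamma/3)^3$, which is the known third-order point. For general $N$ we must find a real solution of $D-1$ such nonlinear conditions. We shall solve them in a limit, and then show that the solution persists away from that limit.

## III. Regular exceptional points

Let $F(s;\theta)$ be a real monic polynomial of degree $m$, depending smoothly on real parameters $\theta$. We call $\theta_0$ *regular* if the first-order variations $\delta F$ at $\theta_0$ include every real polynomial of degree below $m$. Regularity has two consequences, familiar from the nilpotent-Jacobian method of matrix theory [13].

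*Persistence.* Suppose that $F_\epsilon(s;\theta)$ is smooth in $(\epsilon,\theta)$ and that $\theta_0$ is regular for $F_0$. By the implicit function theorem, for small $\epsilon$ there is a regular point $\theta_\epsilon\to\theta_0$ with $F_\epsilon(s;\theta_\epsilon)=F_0(s;\theta_0)$.

*Single block.* Suppose that $\det[s-M(\theta)]=F(s;\theta)W(s;\theta)$, with all quantities smooth. If $F=(s-s_0)^m$ and $W(s_0)\neq0$ at a regular point, then $s_0$ has a single Jordan block, of size $m$. Otherwise $s_0-M$ would have two independent null vectors, so its adjugate would vanish. Jacobi's formula for the derivative of a determinant would then force $\delta F(s_0)=0$ for all variations, contradicting regularity.

The triple root of Eq. (4) is regular, since $\gamma$, $\Delta^2$ and $\Omega^2$ adjust the three coefficients independently. This settles result 1 for $N=2$. We now take $n\equiv N-1\ge2$, so that $D=n^2+2n$.

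## IV. Feedback model

Fix complex numbers $x_1,\dots,x_n$ for which the $n^2$ sums $s_{jk}=x_j+\bar x_k$ are distinct, and define

$$
A=\mathrm{diag}(x_1,\dots,x_n),\qquad u=(1,\dots,1)^{\mathrm T},\qquad \chi(s)=\prod_{j,k}(s-s_{jk}).\tag{5}
$$

The polynomial $\chi$ is real. Our adjustable parameters $\theta$ are:

- a vector $v\in\mathbb C^n$;
- a complex polynomial $b(s)=s^n+b_{n-1}s^{n-1}+\dots+b_0$;
- complex polynomials $q_1,\dots,q_n$ of degree at most $n-2$, with $\sum_jq_j=0$.

Let $B$ be the companion matrix with first column $-(b_{n-1},\dots,b_0)^{\mathrm T}$, ones on the superdiagonal and zeros elsewhere. Let $Q$ be the matrix whose $j$th column lists the coefficients of $s^{n-1},\dots,s^0$ in $q_j$. Its first row vanishes, and $Qu=0$.

The feedback model evolves a vector $\phi\in\mathbb C^n$ and a Hermitian $n\times n$ matrix $Z$, making $D$ real variables in total:

$$
\partial_t\phi=B\phi+QZv,\qquad
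\partial_tZ=AZ+ZA^\dagger+(\phi_1+\bar\phi_1)\,uu^\dagger .\tag{6}
$$

Its advantage is that $\phi$ acts on $Z$ through one real signal, $z=\phi_1+\bar\phi_1$, as in single-input pole placement [14]. In the Laplace domain, $Z_{jk}=z/(s-s_{jk})$ and $b\,\phi_1=\sum_jq_j(Zv)_j=Uz$, where

$$
U(s)=\sum_{j,k}\frac{q_j(s)\,v_k}{s-s_{jk}}.\tag{7}
$$

The constraint $\sum_jq_j=0$ implies that $U=O(s^{n-4})$ at large $s$.

For a rational function $f$, write $f=f_R+if_I$ and $f^*=f_R-if_I$, where $f_R$ and $f_I$ have real coefficients. Without the term $z\,uu^\dagger$, the system (6) is block triangular with characteristic polynomial $\chi bb^*$. Restoring this rank-one term multiplies the determinant by $1-U/b-U^*/b^*$. The characteristic polynomial of Eq. (6) is therefore

$$
F=\chi\left(b_R^2+b_I^2-2U_Rb_R-2U_Ib_I\right).\tag{8}
$$

## V. Complete coalescence

We now find a regular point at which $F=s^D$, with the additional properties

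$$
v_k\ne0\ \text{ for all }k,\qquad \sum_kv_k\neq0,\qquad q_2,\dots,q_n\ \text{ linearly independent}.\tag{9}
$$

### A. Three levels

For $n=2$, take $x_1=-x_2=(1+i)/2$ and $q_1=-q_2=1$. Then $\chi=s^4-1$ and

$$
\chi U=\alpha(s^2-i)+\beta s,\qquad \alpha=(1+i)(v_1+v_2),\qquad\beta=2(v_1-v_2).\tag{10}
$$

With $\beta=0$, $b=s^2-iy$, and real $\alpha$ and $y$, Eq. (8) reads

$$
F=s^8+(y^2-1-2\alpha)s^4-y(y+2\alpha).\tag{11}
$$

This equals $s^8$ at $y=(\sqrt5-1)/2$ and $\alpha=-y/2$, where Eq. (9) holds.

To check regularity, note that $y$ and $\alpha$ adjust the coefficients of $s^4$ and $s^0$ with Jacobian $-4y^2-2y\ne0$. The variations $\delta\beta=i$, $\delta\alpha=i$ and $\delta\beta=1$ give $\delta F=2ys$, $-2(1-y)s^2$ and $-2s^3$. The variations $\delta b=is$, $1$ and $s$ give polynomials of degrees five, six and seven. All eight coefficients can thus be adjusted.

### B. Four or more levels

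For $n\ge3$ we choose the $x_j$ so that, in addition to the $s_{jk}$ being distinct,

$$
s_{nn}=0,\qquad \sum_jx_j=0,\qquad \mathrm{Re}\sum_jx_j^2=\mathrm{Re}\sum_jx_j^3=0.\tag{12}
$$

The following choices work.

- For $n=3$, take $x=(e^{i\pi/4},\,-e^{i\pi/4},\,0)$.
- For $n=4$, take $x=(1+i\sqrt5,\ 2+i\sqrt2,\ -3-i\sqrt5,\ -i\sqrt2)$.
- For $n\ge5$, take $x_n=0$ and $x_j=e^{i}e^{2\pi ij/(n-1)}$ for $j<n$.

The first two are checked directly. In the third, the $s_{jk}$ with $j,k<n$ are nonzero and their arguments are rational multiples of $\pi$. They therefore differ from the $2n-2$ distinct numbers $s_{jn}=x_j$ and $s_{nk}=\bar x_k$. They also differ from each other, because a nonzero sum of two unit complex numbers determines the unordered pair.

Equation (12) gives $\sum_{j,k}s_{jk}^m=0$ for $m=1,2,3$, so Newton's identities imply $\chi=s^{n^2}+O(s^{n^2-4})$. We set $b=s^n$. The condition $F=s^D$ then becomes

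$$
2U_R=\Psi\equiv s^n-\frac{s^{n^2+n}}{\chi(s)}.\tag{13}
$$

Both sides lie in the space $\mathcal R$ of real rational functions with denominator $\chi$ and growth $O(s^{n-4})$. An element of $\mathcal R$ is specified by its polynomial part, denoted $[\,\cdot\,]_+$, and by its residues at the $s_{jk}$ with $j\ge k$. The residues of $\Psi$ are $r_{jk}=-s_{jk}^{n^2+n}/\chi'(s_{jk})$, and only $r_{nn}$ vanishes.

To make Eq. (13) triangular, we introduce a small real number $\mu$ and write

$$
v_k=\mu^{k-1}w_k,\qquad w_1=1,\qquad q_j=\mu^{2-n}p_j.\tag{14}
$$

Matching residues and polynomial parts gives

$$
\begin{aligned}
w_kp_j(s_{jk})+\mu^{j-k}\,\overline{w_jp_k(s_{kj})}&=\mu^{n-1-k}r_{jk}\qquad(j\ge k),\\
2\Big[\Big(\sum_{j,k}\frac{\mu^{k-1}w_kp_j(s)}{s-s_{jk}}\Big)_{R}\Big]_+&=\mu^{n-2}[\Psi]_+ .
\end{aligned}\tag{15}
$$

The unknowns are $p_2,\dots,p_n$ and $w_2,\dots,w_n$. Since $r_{nn}=0$, these equations are polynomial in $\mu$. At $\mu=0$ they reduce to

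$$
w_kp_j(s_{jk})=\delta_{k,n-1}\,r_{jk}\qquad(j>k),\tag{16a}
$$

$$
2\,\mathrm{Re}\,[w_kp_k(s_{kk})]=\delta_{k,n-1}\,r_{kk}\qquad(k\ge2),\tag{16b}
$$

$$
[V_R]_+=0,\qquad \mathrm{Res}_{s_{11}}V_R=0,\tag{16c}
$$

where

$$
V=\sum_{j}\frac{p_j(s)}{s-s_{j1}}=\sum_{j\ge2}\frac{(x_j-x_1)\,p_j(s)}{(s-s_{11})(s-s_{j1})}.\tag{17}
$$

We need a solution of Eqs. (16) with all $w_k\ne0$, with $p_n(0)\neq0$, with $p_2,\dots,p_n$ independent, and with a surjective Jacobian.

*Solution for $n\ge4$.* Put $w_{n-1}=1$. Equation (16a) fixes $p_n$ as a nonzero multiple of $\prod_{k\le n-2}(s-s_{nk})$, so $p_n(0)\ne0$.

For $2\le j<n$, Eq. (16a) places $p_j$ in the space $\mathcal P_j$ of polynomials of degree at most $n-2$ which vanish at $s_{j1},\dots,s_{j,j-1}$. This space has complex dimension $n-j$. Working downwards from $j=n-1$, we choose $p_j\in\mathcal P_j$ outside the span of $p_{j+1},\dots,p_n$ and with $p_j(s_{jj})\neq0$.

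Each requirement excludes only a proper subspace of $\mathcal P_j$. For the first, the span has dimension $n-j$ and contains $p_n\notin\mathcal P_j$. For the second, $\prod_{k<j}(s-s_{jk})$ does not vanish at $s_{jj}$. At $j=n-1$ we also rescale $p_{n-1}$ to satisfy Eq. (16b).

At the last step, $j=2$, we must also satisfy Eq. (16c). Writing $p_j=(s-s_{j1})\tilde p_j$ and recalling that $s_{11}$ is real, this condition says that

$$
\sum_{j\ge2}(x_j-x_1)\,\tilde p_j=ih\tag{18}
$$

for some real polynomial $h$ of degree at most $n-3$. The allowed $p_2$ thus form a real affine space whose directions span $\mathcal P_2$ over $\mathbb C$. Two proper complex subspaces cannot cover such a set, so a suitable $p_2$ exists. Finally, the remaining equations (16b) are met by $w_k=i/p_k(s_{kk})$ for $k\neq1,n-1$.

The Jacobian is surjective because the left-hand sides can be adjusted in sequence:

1. For $j\ge3$, interpolation lets $p_j$ adjust all the values $p_j(s_{jk})$ with $k\le\min(j,n-1)$.
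2. By partial fractions in Eq. (17), $p_2$ then independently adjusts $p_2(s_{21})$, $[V]_+$ and $\mathrm{Res}_{s_{11}}V$.
3. The numbers $w_2$ and $w_n$ adjust Eq. (16b) for $k=2$ and $k=n$. They disturb nothing else, since $p_j(s_{j2})=0$ for $j\ge3$.

*Solution for $n=3$.* Here $p_j=c_j(s-s_{j1})$ for $j=2,3$. Choose $w_2$ so that $w_2(s_{22}-s_{21})/(s_{11}-s_{21})$ is not real. Equation (16a) fixes $c_3\ne0$. Equation (16c) and the case $k=2$ of Eq. (16b) are then two independent real linear equations for $c_2$. Their solution is nonzero because $r_{22}\ne0$, so $p_2$ and $p_3$ are independent. Set $w_3=i/p_3(0)$. Varying $p_3$, $p_2$ and $w_3$ in that order adjusts every left-hand side, so the Jacobian is again surjective.

In both cases, the implicit function theorem extends the solution to a small $\mu\neq0$, which we now fix. Equations (9) and (13) hold there, $q_n(0)\ne0$, and the variations $\delta U_R$ fill $\mathcal R$.

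*Regularity.* Varying Eq. (8) at $b=s^n$ and using Eq. (13) gives

$$
\delta F=-2\chi U_I\,\delta b_I+s^n\left[(\chi+s^{n^2})\,\delta b_R-2\chi\,\delta U_R\right].\tag{19}
$$

The residue $v_nq_n(0)$ of $U$ at the origin is nonzero, and its real part is $r_{nn}/2=0$. Hence the polynomial $\chi U_I$ does not vanish at $s=0$, and $\delta b_I$ can produce any $\delta F$ modulo $s^n$.

It remains to produce an arbitrary polynomial of degree below $n^2+n$ inside the square brackets. Its three highest coefficients are supplied by $\delta b_R$. The rest are supplied by $\chi\,\delta U_R$, which is an arbitrary real polynomial of degree at most $n^2+n-4$. The point is therefore regular.

## VI. Jump operator

We convert the feedback model into a master equation by using persistence twice and then making a similarity transformation. The conditions (9) are open, so they survive these steps.

Let $e_1,\dots,e_n$ be the standard basis vectors and put $f=e_1+e_n$. By Eq. (9), $Q$ has kernel $\mathbb Cu$ and range $e_1^\perp$, so its pseudoinverse $Q^+$ is smooth in $\theta$. For real $\epsilon\ne0$, define

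$$
T=\frac{Q}{\epsilon}+\frac{fu^\dagger}{n},\qquad T^{-1}=ue_1^\dagger+\epsilon\,Q^+(1-fe_1^\dagger).\tag{20}
$$

The inverse follows from $Tu=f$ and $u^\dagger Q^+=0$. Consider the system

$$
\partial_t\psi=T^{-1}BT\psi+\epsilon Zv,\qquad
\partial_tZ=AZ+ZA^\dagger+u\psi^\dagger+\psi u^\dagger .\tag{21}
$$

In terms of $\phi=T\psi$, it involves $T$ only through $\epsilon T$ and $T^{-1}$. It is therefore smooth at $\epsilon=0$, where it becomes Eq. (6). By persistence, Eq. (21) has a regular point with characteristic polynomial $s^D$ for some small $\epsilon\neq0$, which we fix.

Next, on $\mathbb C^N=\mathbb C|0\rangle\oplus\mathbb C^n$ and for real $\eta\ne0$, define

$$
\mathcal G\rho=K\rho+\rho K^\dagger+C\rho C^\dagger,\tag{22}
$$

$$
K=\begin{pmatrix}0&\epsilon v^\dagger\\u&A\end{pmatrix},\qquad
C=\begin{pmatrix}1/\eta&0\\0&\eta\,(T^{-1}BT-A)\end{pmatrix},\qquad
\rho=\begin{pmatrix}\rho_{00}&\psi^\dagger\\ \psi&Z\end{pmatrix}.\tag{23}
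$$

In components, $\partial_t\rho=\mathcal G\rho$ reads

$$
\begin{aligned}
\partial_t\rho_{00}&=\eta^{-2}\rho_{00}+\epsilon(v^\dagger\psi+\psi^\dagger v),\\
\partial_t\psi&=T^{-1}BT\psi+\epsilon Zv+\rho_{00}u,\\
\partial_tZ&=AZ+ZA^\dagger+u\psi^\dagger+\psi u^\dagger+O(\eta^2).
\end{aligned}\tag{24}
$$

As $\eta\to0$, the map $\eta^2\mathcal G$ tends to the projector onto $\rho_{00}$. Thus $\mathcal G$ has a simple real eigenvalue $\Lambda$, with $\eta^2\Lambda=1+O(\eta^2)$ smooth. Its other eigenvalues are the roots of

$$
F_\eta(s)=\frac{\det(s-\mathcal G)}{s-\Lambda}=\frac{-\eta^2\det(s-\mathcal G)}{\eta^2\Lambda-\eta^2s}.\tag{25}
$$

Absorbing $-\eta^2$ into the first row of the determinant shows that $F_\eta$ is smooth at $\eta=0$, where it is the characteristic polynomial of Eq. (21). Persistence gives a regular point with $F_\eta=s^D$ for small $\eta\ne0$. By the single-block property, $\mathcal G$ there consists of the eigenvalue $\Lambda>0$ and one Jordan block of size $D$ at zero.

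The generator $\mathcal G$ does not conserve the trace. We repair this with a quantum Doob transform [15], using a Perron–Frobenius argument [16]. Let $X$ be the eigenmatrix of the adjoint generator,

$$
K^\dagger X+XK+C^\dagger XC=\Lambda X,\qquad X_{00}=1,\tag{26}
$$

and let $\mathcal GY=\Lambda Y$ with $Y_{00}=1$. Both $X$ and $Y$ tend to $|0\rangle\langle0|$ as $\eta\to0$. The maps $e^{\mathcal G^\dagger t}$ are completely positive, and $e^{(\mathcal G^\dagger-\Lambda)t}(1)\to X\,\mathrm{Tr}\,Y/\mathrm{Tr}(XY)$ as $t\to\infty$. Hence $X\ge0$.

In fact $X$ is invertible. If $X\xi=0$, taking the expectation value of Eq. (26) in $\xi$ gives $XC\xi=0$. Applying Eq. (26) to $\xi$ then gives $XK\xi=0$. The kernel of $X$ is therefore invariant under $C$ and $K$.

For small $\eta$, the projector $|0\rangle\langle0|$ is a polynomial in $C$. Since $X_{00}\ne0$, every $\xi$ in the kernel must lie in $\mathbb C^n$. Invariance under $K$ now requires $v^\dagger A^m\xi=0$ for all $m\ge0$. The $x_j$ are distinct and no $v_j$ vanishes, so $\xi=0$.

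We may therefore define

$$
J=X^{1/2}CX^{-1/2},\qquad \tilde K=X^{1/2}\left(K-\tfrac{\Lambda}{2}\right)X^{-1/2}.\tag{27}
$$

Equation (26) becomes $\tilde K+\tilde K^\dagger+J^\dagger J=0$, so $\tilde K=-iH-\frac12J^\dagger J$ with $H$ Hermitian. The Liouvillian (2) built from this $H$ and $J$ is similar to $\mathcal G-\Lambda$, through $\rho\mapsto X^{1/2}\rho X^{1/2}$. Consequently

$$
\det(s-\mathcal L)=s\,(s+\Lambda)^{N^2-1},\tag{28}
$$

with a single Jordan block at $-\Lambda$. This proves result 1.

This point is also regular for $P$ as a function of $(H,J)$. Nearby values of $\theta$ keep $X$ positive definite and give $P(s)=F_\eta(s+\Lambda)$. The dependence of $\Lambda$ on $\theta$ adds only a multiple of $(s+\Lambda)^{D-1}$ to $\delta P$, and this can be cancelled by rescaling $\mathcal L$. In particular, every conjugation-symmetric set of $D$ eigenvalues close to $-\Lambda$ is realized by a nearby model with one jump operator.

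## VII. Degrees of coherence

A Jordan block need not be visible in a given observable, so we now examine the light emitted through $J$. With $\rho_{\rm ss}$ the steady state, the quantum regression theorem and Eq. (28) give

$$
g^{(1)}(\tau)=\frac{\mathrm{Tr}[Je^{\mathcal L\tau}(\rho_{\rm ss}J^\dagger)]}{\mathrm{Tr}(J\rho_{\rm ss}J^\dagger)}
=g_\infty+e^{-\Lambda\tau}\sum_{m=0}^{D-1}c_m\tau^m .\tag{29}
$$

We show that $c_{D-1}\ne0$ when first $\epsilon$ and then $\eta$ are chosen small enough. The case $N=2$ is covered in Sec. VIII.

Let $R$ and $R'$ be normalized Hermitian null vectors of $\mathcal G$ and $\mathcal G^\dagger$, with lower-left blocks $\psi$ and $\psi'$. The coefficient of $\tau^{D-1}$ in $e^{\mathcal G\tau}$ is a nonzero multiple of $R\,\mathrm{Tr}(R'\,\cdot\,)$. The highest coefficient in the numerator of Eq. (29) is therefore a nonzero multiple of $\mathrm{Tr}(XCR)\,\mathrm{Tr}(YC^\dagger R')$.

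Equation (24) gives $R_{00}=-\eta^2\epsilon(v^\dagger\psi+\psi^\dagger v)$. Equation (26) shows that the lower-left block of $X$ is $\eta^2\epsilon v+O(\eta^4)$ and that its lower-right block is $O(\eta^4)$. Passing to the adjoint exchanges the roles of $u$ and $\epsilon v$. We thus obtain

$$
\mathrm{Tr}(XCR)=-\eta\epsilon\,v^\dagger\psi+O(\eta^3),\qquad
\mathrm{Tr}(YC^\dagger R')=-\eta\,u^\dagger\psi'+O(\eta^3).\tag{30}
$$

All the kernels involved are one-dimensional. Up to normalization, the null vectors therefore converge to right and left null vectors $(\phi,Z)$ and $(\phi',Z')$ of Eq. (6), as $\eta\to0$ and then $\epsilon\to0$. Since $\psi=T^{-1}\phi$ and $\psi'=T^\dagger\phi'$,

$$
v^\dagger\psi\to\phi_1\sum_k\bar v_k,\qquad u^\dagger\psi'\to\phi'_1+\phi'_n .\tag{31}
$$

Suppose that $\phi_1=0$. Then $AZ+ZA^\dagger=0$, so $Z=0$ for $n=2$, while only $Z_{nn}$ can be nonzero for $n\ge3$. In the latter case, the last row of $B\phi+QZv=0$ reads $q_n(0)v_nZ_{nn}=0$, so again $Z=0$. The remaining rows give $\phi=0$, a contradiction. By Eq. (9), the first limit is nonzero.

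For the second limit, $\phi_k$ with $k\ge2$ enters Eq. (6) only through $\partial_t\phi_{k-1}$. This forces $\phi'_1=\dots=\phi'_{n-1}=0$. If $\phi'_n$ also vanished, we would have $A^\dagger Z'+Z'A=0$ and $u^\dagger Z'u=0$, and hence $Z'=0$. So the second limit is nonzero too.

Both traces in Eq. (30) are thus nonzero. The second also shows that $\rho_{\rm ss}J^\dagger\ne0$, so the denominator of Eq. (29) is positive, and $c_{D-1}\ne0$.

The same power of $\tau$ appears in intensity correlations. Mix the emitted light with a coherent field, so that the detected operator is $J_a=J+a$. Let $\tilde R$ and $\tilde R'$ be Hermitian right and left eigenmatrices of $\mathcal L$ at $-\Lambda$. The coefficient of $\tau^{D-1}e^{-\Lambda\tau}$ in $g^{(2)}(\tau)$ is proportional to

$$
\mathrm{Tr}(J_a\tilde RJ_a^\dagger)\;\mathrm{Tr}(\tilde R'J_a\rho_{\rm ss}J_a^\dagger).\tag{32}
$$

Both factors are real affine functions of $a$, because $\mathrm{Tr}\,\tilde R=\mathrm{Tr}(\tilde R'\rho_{\rm ss})=0$. Neither is constant, because $c_{D-1}\ne0$. The term is therefore present for all $a$ outside two lines in the complex plane.

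## VIII. Optical spectrum

The Fourier transform of Eq. (29) gives the spectrum, with $\omega$ measured in the rotating frame:

$$
S(\omega)=g_\infty\,\delta(\omega)+\frac1\pi\,\mathrm{Re}\sum_{m=0}^{D-1}\frac{m!\,c_m}{(\Lambda-i\omega)^{m+1}}
=g_\infty\,\delta(\omega)+\frac{\Pi(\omega)}{(\omega^2+\Lambda^2)^{N^2-1}}.\tag{33}
$$

Here $\Pi$ is a real polynomial, and $c_{D-1}\neq0$ is equivalent to $\Pi(\pm i\Lambda)\ne0$. The whole inelastic spectrum thus comes from one conjugate pair of poles of order $N^2-1$.

For $N=2$ we use Mollow's formula [17], according to which the inelastic spectrum at any detuning is proportional to

$$
\frac{\omega^2+\gamma^2+2\Omega^2}{|P(i\omega)|^2},\tag{34}
$$

with $P$ given by Eq. (4). At the third-order point the denominator is $(\omega^2+4\gamma^2/9)^3$, and the numerator does not cancel it. This completes the proof of result 2.

The signature of the exceptional point is the order of these poles, rather than the number of peaks. At any exceptional point of the two-level atom, $P$ has three real roots $-\kappa_i<0$, and the smallest rate obeys $\kappa_1\le2\gamma/3$. The logarithmic derivative of Eq. (34) with respect to $\omega^2$ is then

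$$
\frac1{\omega^2+\gamma^2+2\Omega^2}-\sum_{i=1}^3\frac1{\omega^2+\kappa_i^2}<0.\tag{35}
$$

This derivative behaves as $-2/\omega^2$ at large $\omega$, so it stays negative at all frequencies for nearby parameters. The poles split at the exceptional point studied in Ref. [2], but the side maxima of the Mollow triplet appear only at a finite distance beyond it.

## IX. Spontaneous emission

The operator $J$ in Eq. (27) is generally not an atomic lowering operator. To obtain high orders from ordinary decay, we use degenerate perturbation theory in the following form [18].

Let $\lambda_0$ be a real, non-defective eigenvalue of $\mathcal L_0$ with spectral projector $\mathcal E$, and suppose that $\mathcal E\mathcal L_1\mathcal E=0$. On the invariant subspace of its eigenvalues near $\lambda_0$, the generator $\mathcal L_0+\epsilon\mathcal L_1+\epsilon^2\mathcal L_2$ is similar to $\lambda_0+\epsilon^2\mathcal M_\epsilon$. The real map $\mathcal M_\epsilon$ is smooth in $\epsilon$ and the parameters, and

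$$
\mathcal M_0=\mathcal E\mathcal L_2\mathcal E+\mathcal E\mathcal L_1(\lambda_0-\mathcal L_0)^{-1}\mathcal L_1\mathcal E,\tag{36}
$$

where the inverse is taken on the kernel of $\mathcal E$.

### A. One lossy atom

Take a regular pair $(H,J)$ from result 1, acting on $d\ge2$ levels. Couple a lossless $d$-level system to a two-level atom through

$$
H_{\rm tot}=\epsilon^2H+\frac{\epsilon\sqrt\gamma}{2}\left(J\sigma^\dagger+J^\dagger\sigma\right),\tag{37}
$$

and let $\sqrt\gamma\,\sigma$ be the only jump operator, as in Ref. [2].

At $\lambda_0=0$, the atomic blocks of the density matrix obey $\rho_{10}=-i\epsilon J\rho_{00}/\sqrt\gamma$ and $\gamma\rho_{11}=\epsilon^2J\rho_{00}J^\dagger$ to leading order. It follows that $\mathcal M_0$ is exactly the Liouvillian (2).

Trace conservation keeps one eigenvalue of $\mathcal M_\epsilon$ at zero. Applying Sec. III to $\det(s-\mathcal M_\epsilon)/s$, a slight retuning of $H$ and $J$ gives an exact exceptional point of order $d^2-1$ at small nonzero $\epsilon$. For example, a register of $k\ge2$ suitably coupled qubits can reach order $4^{k-1}-1$ when only one of them decays.

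### B. A multilevel atom

Now take two lower levels $|0\rangle$ and $|1\rangle$, and $m=N-2$ upper levels. Level $|1\rangle$ decays to $|0\rangle$ at rate $\gamma/2$. Each upper level $|j\rangle$ decays to $|0\rangle$ at rate $\gamma(1+E_j)/2$ and to $|1\rangle$ at rate $\gamma(1-E_j)/2$, with $|E_j|<1$. The rotating-frame Hamiltonian is

$$
H=\epsilon^2h+\frac{\epsilon\sqrt\gamma}{2}\left(|a\rangle\langle0|+|0\rangle\langle a|\right),\tag{38}
$$

where the Hermitian matrix $h$ and the vector $a$ belong to the upper levels. These levels share one lifetime. We may therefore replace $\mathrm{diag}(E_j)$ by any Hermitian $E$ with $\|E\|<1$, since diagonalizing $E$ only changes $h$ and $a$.

At $\epsilon=0$, the upper block $Z$ of the density matrix obeys $\partial_tZ=-\gamma Z$. The other eigenvalues are $0$, $-\gamma/4$, $-\gamma/2$ and $-3\gamma/4$. Hence $\lambda_0=-\gamma$ is non-defective, and its eigenmatrices are labelled by $Z$. The rate equations show that they have $\rho_{00}=-\mathrm{Tr}(EZ)$.

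To first order, the drive adds the coherences $i\epsilon(\rho_{00}a-Za)/\sqrt\gamma$ between the upper levels and $|0\rangle$. Equation (36) then gives

$$
\mathcal M_0Z=\tilde AZ+Z\tilde A^\dagger+\mathrm{Tr}(EZ)\,aa^\dagger,\qquad \tilde A=-ih+\tfrac12aa^\dagger .\tag{39}
$$

Take $A$, $u$ and $\chi$ as in Eq. (5), now in dimension $m$. The map $Z\mapsto AZ+ZA^\dagger+\mathrm{Tr}(E'Z)\,uu^\dagger$ has the characteristic polynomial

$$
\chi(s)\Big[1-\sum_{j,k}\frac{E'_{kj}}{s-s_{jk}}\Big].\tag{40}
$$

By partial fractions, this is an affine bijection from Hermitian matrices $E'$ to real monic polynomials of degree $m^2$. Choose $E'$ to give $s^{m^2}$, which is then a regular point.

For large $c>0$, the matrix $W_{jk}=1/(2c+s_{jk})$ is positive definite, being the Gram matrix of the functions $e^{-(c+x_j)t}$ on $t\ge0$. It satisfies $(A+c)W+W(A+c)^\dagger=uu^\dagger$. Define

$$
\tilde A=W^{-1/2}(A+c)W^{1/2},\qquad a=W^{-1/2}u,\qquad E=W^{1/2}E'W^{1/2}.\tag{41}
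$$

Then $\tilde A+\tilde A^\dagger=aa^\dagger$, as Eq. (39) requires. Also $W\to0$ as $c\to\infty$, so $\|E\|<1$ for large $c$.

With these choices, $\mathcal M_0$ is similar to the map above shifted by $2c$. It has the characteristic polynomial $(s-2c)^{m^2}$ at a regular point. By Sec. III, a slight retuning of $E$ gives the full atom an exact exceptional point of order $(N-2)^2$ at small nonzero $\epsilon$. This completes result 3. The order exceeds $2N-1$ for all $N\ge6$.

## X. Conclusion

The complete coalescence of decaying modes found in the driven two-level atom is possible in every dimension, without adding decay channels. One jump operator suffices to reach the largest order allowed for a Liouvillian, $N^2-1$, and that order appears in the correlations and spectrum of the emitted light. Quadratic orders remain available when the only dissipation is spontaneous emission.

Our results are existence theorems. They rely on widely separated parameter scales and freely adjustable Hamiltonians, and we have not estimated the precision an experiment would need. We also leave open whether downward transitions alone can reach the order $N^2-1$ for $N\ge3$.
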